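\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Standing Hypothesis}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\CzU}{\mathrm{C}_0^{\mathrm{u}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\Rant}{\mathtt{R}}
\newcommand{\Sant}{\mathtt{S}}

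\begin{document}

\title[Convolution semigroups and projective representations]
{Convolution semigroups on Rieffel deformations via projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skalski and Viselter proved that when a locally compact quantum group
is Rieffel-deformed along a closed abelian subgroup $\Gamma$, the
$\Gamma$-invariant convolution semigroups of states before and after
the deformation are in canonical bijection. We give a short proof,
showing by a tensor product construction that the invariant states
of the two quantum groups have the same Fourier transforms. We also
remove the co-amenability assumption from their result on symmetry,
and treat cocycles coming from arbitrary closed quantum subgroups.
\end{abstract}

\maketitle

\section{Introduction and conventions}

Rieffel \cite{Rie} constructed quantum groups by deforming the algebra
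of functions on a group along an abelian subgroup. On the dual side
one keeps the algebra and twists the co-multiplication by a $2$-cocycle,
as in the work of Enock and Vainerman \cite{EnV}. The duality between
the two procedures was developed by Kasprzak \cite{Kas} and by Fima
and Vainerman \cite{FiV}, and De~Commer \cite{DeC} then proved that
a cocycle twist always has Haar weights. The Rieffel deformation
$\G^{\Psi}$ of a locally compact quantum group $\G$ can therefore be
defined as the dual of the twist of $\hat{\G}$. This is the definition
adopted by Skalski and Viselter in \cite{SkV}.

Our purpose is to give a short proof of the main theorem of that paper,
\cite[Theorem~A]{SkV}, in the following explicit form.

\begin{thmx}\label{thm:A}
Suppose that a locally compact abelian group $\Gamma$ is a closed
quantum subgroup of a locally compact quantum group $\G$, and that
$\Psi$ is a measurable unitary $2$-cocycle on $\hat{\Gamma}$. The
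$w^{*}$-continuous convolution semigroups of states on $\G$ that are
invariant under the adjoint action of $\Gamma$ are in canonical
bijection with those on $\G^{\Psi}$. Two semigroups $(\mu_t)_{t\ge0}$
and $(\mu_t^{\Psi})_{t\ge0}$ correspond precisely when, for every $t$,
the states $\mu_t$ and $\mu_t^{\Psi}$ have the same Fourier transform in
$L^{\infty}(\hat{\G})=L^{\infty}(\widehat{\G^{\Psi}})$.
\end{thmx}

The proof in \cite{SkV}, the only earlier one we know of, is written for
continuous normalised $\Psi$. It computes the multiplicative unitary
of the twist by modular theory, realises $\Cz(\G^{\Psi})$ and its
co-multiplication inside the multiplier algebra of a crossed product
by Landstad's theory, extends the convolution operators to that crossed
product, and recovers states from a characterisation of completely
positive multipliers. Continuity in time requires a further argument.

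None of these steps is needed here. The semigroup law, continuity and
invariance can all be read off from Fourier transforms, so the only
issue is positivity. To settle it, we tensor a representation of
$\hat{\G}$ with a projective representation of $\hat{\Gamma}$ on the
left, and with one for the conjugate cocycle on the right. The result
is a representation of the twist, and it yields the required state.
Apart from De~Commer's theorem, which serves only to define
$\G^{\Psi}$, the one result on quantum groups used in the proof is the
universal property of $\CzU(\G)$.

The idea of inserting two oppositely twisted factors has precedents for
compact quantum groups. The closest are the splitting homomorphism of
Connes and Dubois-Violette for $\theta$-deformed groups \cite{CDV} and
Freslon's transfer of central multipliers along a monoidal equivalence
\cite[Proposition~6.3]{Fre}; see also \cite{DFY} for central states.
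Cancelling a cocycle by tensoring with a projective representation is
a device familiar from Mackey's work \cite{Mac}.

Preservation of symmetry is proved in \cite[Theorem~4.18]{SkV} for
co-amenable $\G$, and it is suggested there that this assumption may be
superfluous. The description by Fourier transforms lets us confirm this.

\begin{thmx}\label{thm:B}
In Theorem~\ref{thm:A}, the semigroup $(\mu_t)_{t\ge0}$ is symmetric if
and only if $(\mu_t^{\Psi})_{t\ge0}$ is.
\end{thmx}

For a classical group $\G$ the two theorems give \cite[Corollary~B]{SkV}.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the
definitions and restates them in terms of Fourier transforms.
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:A}.
Section~\ref{sec:further} consists of complements, on which that proof
does not depend. There we check that our bijection is the one constructed
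in \cite{SkV}, prove Theorem~\ref{thm:B}, and extend both theorems to
arbitrary $2$-cocycles on $\hat{\G}$, a direction proposed in the
introduction of \cite{SkV}.

\subsection{Notation}

We write $\M(A)$ for the multiplier algebra of a C$^{*}$-algebra $A$,
and extend bounded functionals and non-degenerate maps strictly without
changing their names. The symbols $\ot$ and $\vot$ stand for the minimal
and the von Neumann algebraic tensor products, and subscripts such as
$U_{13}$ indicate tensor legs. For a von Neumann algebra $N$, $a\in N$
and $\omega\in N_{*}$ we put $(a\omega)(x):=\omega(xa)$. Abelian groups
are written additively, and identities between measurable functions hold
locally almost everywhere.

\section{Fourier transforms and cocycle twisting}\label{sec:prelim}

This section collects the background and gives two elementary
reformulations of the notions appearing in Theorem~\ref{thm:A}.

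\subsection{Locally compact quantum groups and convolution semigroups}

Let $\G$ be a locally compact quantum group \cite{KV1,KV2}. Put
$N:=L^{\infty}(\hat{\G})$ and let $\hD$ be its co-multiplication. It is
implemented by the left regular representation $\hat{W}$ of $\hat{\G}$:
$\hD(x)=\hat{W}^{*}(1\ot x)\hat{W}$. A \emph{representation} of
$\hat{\G}$ on a Hilbert space $\cH$ is a unitary $U\in N\vot B(\cH)$ with
\[
(\hD\ot\id)(U)=U_{13}U_{23}.
\]
Such a unitary automatically lies in $\M(\Cz(\hat{\G})\ot K(\cH))$, because
$U_{13}=\hat{W}_{12}^{*}U_{23}\hat{W}_{12}U_{23}^{*}$. The universal
C$^{*}$-algebra $\CzU(\G)$, with its co-multiplication
$\Delta^{\mathrm{u}}$ and co-unit $\epsilon$, has the following
universal property.

\begin{thm}[{Kustermans \cite{Kus}; see also \cite[Subsection~4.1]{Daw}}]
\label{thm:univ}
There is a unitary $\V\in\M(\Cz(\hat{\G})\ot\CzU(\G))$ such that:
\begin{enumerate}
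\item the slices $(\omega\ot\id)(\V)$, $\omega\in N_{*}$, form a dense
subspace of $\CzU(\G)$;
\item $\pi\mapsto(\id\ot\pi)(\V)$ is a bijection from the non-degenerate
representations of $\CzU(\G)$ onto the representations of $\hat{\G}$;
\item $(\id\ot\Delta^{\mathrm{u}})(\V)=\V_{13}\V_{12}$ and
$(\id\ot\epsilon)(\V)=1$.
\end{enumerate}
\end{thm}

A \emph{convolution semigroup of states} on $\G$ is a family
$(\mu_t)_{t\ge0}$ of states of $\CzU(\G)$ with $\mu_0=\epsilon$ and
$\mu_s\star\mu_t=\mu_{s+t}$, where
$\mu\star\nu:=(\mu\ot\nu)\circ\Delta^{\mathrm{u}}$. It is
\emph{symmetric} if each $\mu_t$ is invariant under the unitary antipode
$\Rant^{\mathrm{u}}$ of $\CzU(\G)$. The \emph{Fourier transform} of
$\mu\in\CzU(\G)^{*}$ is
\[
\hat{\mu}:=(\id\ot\mu)(\V)\in N.
\]
For a measure on a classical group $G$ it is
$\int_{G}\lambda_g^{*}\,\mathrm{d}\mu(g)$, with $\lambda$ the left regular
representation.

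\begin{lem}\label{lem:fourier}
The Fourier transform is injective. A family of states $(\mu_t)_{t\ge0}$
is a $w^{*}$-continuous convolution semigroup if and only if
$(\widehat{\mu_t})_{t\ge0}$ is a $\sigma$-weakly continuous
one-parameter semigroup in $N$ with $\widehat{\mu_0}=1$.
\end{lem}

\begin{proof}
We have $\omega(\hat{\mu})=\mu((\omega\ot\id)(\V))$ for $\omega\in N_{*}$.
By Theorem~\ref{thm:univ}~(1), the transform is therefore injective, and
a bounded net $(\mu_i)$ converges to $\mu$ in the $w^{*}$-topology exactly
when $\widehat{\mu_i}\to\hat{\mu}$ $\sigma$-weakly. By
Theorem~\ref{thm:univ}~(3), $\widehat{\mu\star\nu}=\hat{\nu}\hat{\mu}$ and
$\hat{\epsilon}=1$.
\end{proof}

\subsection{Twisting along an abelian subgroup}

The following assumptions are in force until the end of
Subsection~\ref{subsec:sym}.

\begin{hyp}\label{hyp}
The locally compact abelian group $\Gamma$ is a closed quantum subgroup
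of $\G$. Thus $D:=L^{\infty}(\hat{\Gamma})$ is identified with a von
Neumann subalgebra of $N$ on which $\hD$ is given by
$\hD(f)(p,q)=f(p+q)$. Furthermore, $\Psi\in D\vot D$ is a unitary satisfying
\begin{equation}\label{eq:cocycle}
\Psi(r,p)\Psi(r+p,q)=\Psi(p,q)\Psi(r,p+q)\qquad(p,q,r\in\hat{\Gamma}).
\end{equation}
\end{hyp}

De~Commer's theorem \cite[Theorem~6.2]{DeC} states that if a unitary
$\Omega\in N\vot N$ is a \emph{$2$-cocycle}, meaning that
\begin{equation}\label{eq:qcocycle}
\Omega_{12}(\hD\ot\id)(\Omega)=\Omega_{23}(\id\ot\hD)(\Omega),
\end{equation}
then $N$ with the co-multiplication
$\hD_{\Omega}:=\Omega\hD(\cdot)\Omega^{*}$ is a locally compact quantum
group $\hat{\G}_{\Omega}$. We denote its dual by $\G^{\Omega}$. Taking
$\Omega=\Psi$ gives the \emph{Rieffel deformation} $\G^{\Psi}$. Fourier
transforms of functionals on $\CzU(\G^{\Psi})$ again lie in $N$.

Since $D$ is commutative, $\hD_{\Psi}$ and $\hD$ agree on $D$. Hence
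$(\G^{\Psi},\Gamma,\overline{\Psi})$ also satisfies Standing
Hypothesis~\ref{hyp}, with the same inclusion $D\subseteq N$, and
$(\G^{\Psi})^{\overline{\Psi}}=\G$.

For $\gamma\in\Gamma$ let $L_{\gamma}\in D$ be the corresponding character
of $\hat{\Gamma}$. The unitary $L_{\gamma}^{*}$ is a one-dimensional
representation of $\hat{\G}$, so it is the Fourier transform of a character
$\delta_{\gamma}$ of $\CzU(\G)$, the point mass at $\gamma$. The left and
right translations by $\gamma$ are
$(\delta_{-\gamma}\ot\id)\circ\Delta^{\mathrm{u}}$ and
$(\id\ot\delta_{\gamma})\circ\Delta^{\mathrm{u}}$, and their composition is
the \emph{adjoint action} $\ad_{\gamma}$ on $\CzU(\G)$. We call
$\mu\in\CzU(\G)^{*}$ \emph{invariant} if $\mu\circ\ad_{\gamma}=\mu$ for all
$\gamma\in\Gamma$.

\begin{lem}\label{lem:inv}
A functional $\mu\in\CzU(\G)^{*}$ is invariant if and only if $\hat{\mu}$
commutes with $D$.
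\end{lem}

\begin{proof}
The functional
$\mu\circ\ad_{\gamma}=\delta_{-\gamma}\star\mu\star\delta_{\gamma}$ has
Fourier transform $L_{\gamma}^{*}\hat{\mu}L_{\gamma}$, and the unitaries
$L_{\gamma}$ generate $D$.
\end{proof}

\section{Deforming invariant convolution semigroups}\label{sec:main}

Here we prove Theorem~\ref{thm:A}. The first step involves only the
classical group $\hat{\Gamma}$. It provides two projective representations,
with conjugate cocycles, whose tensor product weakly contains the trivial
representation.

\begin{lem}\label{lem:proj}
There are a Hilbert space $\K$, unitaries $X,Y\in D\vot B(\K)$ and a state
$\phi$ of $B(\K\ot\K)$ such that
\begin{equation}\label{eq:XY}
(\hD\ot\id)(X)=\Psi_{12}^{*}X_{13}X_{23},\qquad
(\hD\ot\id)(Y)=Y_{13}Y_{23}\Psi_{12},
\end{equation}
and such that $Z:=X_{12}Y_{13}$ satisfies
\begin{equation}\label{eq:phi}
\phi\big((\omega\ot\id)(Z)\big)=\omega(1)\qquad(\omega\in N_{*}).
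\end{equation}
\end{lem}

\begin{proof}
Take $\K:=L^{2}(\hat{\Gamma})$ and define a unitary on
$L^{2}(\hat{\Gamma}^{2})$ by
\[
(XF)(p,r):=\Psi(r,p)F(p,r+p).
\]
It commutes with multiplication by functions of $p$, so it lies in
$D\vot B(\K)$. On $L^{2}(\hat{\Gamma}^{3})$ we have
\begin{align*}
(X_{13}X_{23}F)(p,q,r)&=\Psi(r,p)\Psi(r+p,q)F(p,q,r+p+q),\\
\big((\hD\ot\id)(X)F\big)(p,q,r)&=\Psi(r,p+q)F(p,q,r+p+q),
\end{align*}
so the first identity in \eqref{eq:XY} is just \eqref{eq:cocycle}. Define
$Y$ in the same way from $\overline{\Psi}$. As $D$ is commutative, $Y$
satisfies the second identity, and $Z$ is an ordinary representation of
$\hat{\Gamma}$.

Let $\pi_Z$ be the associated non-degenerate representation of
$\mathrm{C}^{*}(\hat{\Gamma})=\Cz(\Gamma)$. Choose a character of the
non-zero commutative C$^{*}$-algebra $\pi_Z(\Cz(\Gamma))$ and extend it to
a state $\phi$ of $B(\K\ot\K)$. Then $\phi\circ\pi_Z$ is evaluation at some
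$\gamma\in\Gamma$, that is,
$\phi((\omega\ot\id)(Z))=\omega(L_{\gamma}^{*})$ for all $\omega$.
Replacing $Y$ by $(L_{\gamma}\ot1)Y$ preserves \eqref{eq:XY} and gives
\eqref{eq:phi}.
\end{proof}

\begin{prop}\label{prop:key}
For every invariant positive functional $\mu$ on $\CzU(\G)$ there is a
positive functional $\mu^{\Psi}$ on $\CzU(\G^{\Psi})$ with
$\widehat{\mu^{\Psi}}=\hat{\mu}$ and $\|\mu^{\Psi}\|\le\|\mu\|$.
\end{prop}

\begin{proof}
The GNS construction gives a representation $U$ of $\hat{\G}$ on a Hilbert
space $\cH$ and a vector $\xi\in\cH$ with $\|\xi\|^{2}=\|\mu\|$ and
$(\id\ot\omega_{\xi,\xi})(U)=\hat{\mu}$. With $X,Y,Z,\phi$ as in
Lemma~\ref{lem:proj}, set
\[
\tilde{U}:=X_{12}U_{13}Y_{14}\in N\vot B(\K\ot\cH\ot\K).
\]
By \eqref{eq:XY}, and because operators on disjoint legs commute,
\begin{equation}\label{eq:rep}
\begin{split}
(\hD_{\Psi}\ot\id)(\tilde{U})
&=\Psi_{12}\,(\Psi_{12}^{*}X_{13}X_{23})(U_{14}U_{24})
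(Y_{15}Y_{25}\Psi_{12})\,\Psi_{12}^{*}\\
&=(X_{13}U_{14}Y_{15})(X_{23}U_{24}Y_{25}).
\end{split}
\end{equation}
Thus $\tilde{U}$ is a representation of $\hat{\G}_{\Psi}$. Let
$\tilde{\pi}$ be the corresponding representation of $\CzU(\G^{\Psi})$.
Define $v:\K\ot\K\to\K\ot\cH\ot\K$ by
$v(\zeta\ot\eta):=\zeta\ot\xi\ot\eta$, and put
\[
\mu^{\Psi}(x):=\phi\big(v^{*}\tilde{\pi}(x)v\big)
\qquad(x\in\CzU(\G^{\Psi})).
\]
This is a positive functional of norm at most $\|v\|^{2}=\|\mu\|$. Since
$\hat{\mu}$ commutes with $D$,
\begin{equation}\label{eq:compress}
(1\ot v^{*})\tilde{U}(1\ot v)=X_{12}(\hat{\mu}\ot1)Y_{13}=Z(\hat{\mu}\ot1).
\end{equation}
Hence, for every $\omega\in N_{*}$, formula \eqref{eq:phi} gives
\[
\omega(\widehat{\mu^{\Psi}})
=\phi\big(v^{*}(\omega\ot\id)(\tilde{U})v\big)
=\phi\big((\hat{\mu}\omega\ot\id)(Z)\big)
=(\hat{\mu}\omega)(1)=\omega(\hat{\mu}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
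Let $\mu$ be an invariant state of $\CzU(\G)$. The functional $\mu^{\Psi}$
is determined by its Fourier transform, so it does not depend on any of the
choices made, and it is invariant by Lemma~\ref{lem:inv}. Apply
Proposition~\ref{prop:key} to $\G^{\Psi}$, $\overline{\Psi}$ and
$\mu^{\Psi}$. The resulting functional on $\CzU(\G)$ has Fourier transform
$\hat{\mu}$, so it equals $\mu$. Therefore
$\|\mu\|\le\|\mu^{\Psi}\|\le\|\mu\|$, and $\mu^{\Psi}$ is a state.

Exchanging the roles of $\G$ and $\G^{\Psi}$, we see that
$\mu\mapsto\mu^{\Psi}$ is a bijection between their invariant states. It
preserves Fourier transforms, so by Lemma~\ref{lem:fourier} a family
$(\mu_t)_{t\ge0}$ of invariant states is a $w^{*}$-continuous convolution
semigroup if and only if $(\mu_t^{\Psi})_{t\ge0}$ is one.
\end{proof}

\section{Properties and an extension of the correspondence}
\label{sec:further}

With Theorem~\ref{thm:A} established, we turn to the three complements
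announced in the introduction.

\subsection{The crossed product picture}

In this subsection $\Psi$ is continuous and normalised, as in \cite{SkV}.
We check that $\mu^{\Psi}$ is the state so denoted there. This comparison
is the only place where a result of \cite{SkV} is used.

For $\mu\in\CzU(\G)^{*}$, the convolution operator $\mathscr{R}_{\mu}$ is
the adjoint of the map $\omega\mapsto\mu\star\omega$ on $L^{1}(\G)$. By
Theorem~\ref{thm:univ}~(3) it is determined, both on $L^{\infty}(\G)$ and
on $\Cz(\G)$, by
\begin{equation}\label{eq:conv}
(\id\ot\mathscr{R}_{\mu})(\hat{W})=\hat{W}(\hat{\mu}\ot1).
\end{equation}

Let $\Gamma^{2}$ act on $\Cz(\G)$ by left and right translations, and put
$B:=\Cz(\G)\rtimes\Gamma^{2}$. In \cite[Theorem~3.2]{SkV} the algebra
$\Cz(\G^{\Psi})$ is embedded in $\M(B)$. If $\hat{W}_{\Psi}$ is the left
regular representation of $\hat{\G}_{\Psi}$, the embedding sends
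$(\omega\ot\id)(\hat{W}_{\Psi})$ to $(\omega\ot\id)(F_1\hat{W}F_2)$, where
$F_1,F_2$ are certain unitaries in the canonical image of
$\M(\Cz(\hat{\Gamma})\ot\mathrm{C}^{*}(\Gamma^{2}))$. For an invariant
state $\mu$, the map $\mathscr{R}_{\mu}$ extends to a non-degenerate
completely positive map $\tilde{\mathscr{R}}_{\mu}$ on $B$ fixing
$\mathrm{C}^{*}(\Gamma^{2})$ pointwise. The deformed state of
\cite[Proposition~4.10]{SkV} is, by definition, the one whose convolution
operator is the restriction of $\tilde{\mathscr{R}}_{\mu}$ to
$\Cz(\G^{\Psi})$.

The unitaries $F_1,F_2$ are fixed by $\id\ot\tilde{\mathscr{R}}_{\mu}$, so
they lie in its multiplicative domain. They commute with $\hat{\mu}\ot1$ by
Lemma~\ref{lem:inv}. Consequently
\[
(\id\ot\tilde{\mathscr{R}}_{\mu})(F_1\hat{W}F_2)
=F_1\hat{W}(\hat{\mu}\ot1)F_2=F_1\hat{W}F_2\,(\hat{\mu}\ot1).
\]
By \eqref{eq:conv} for $\G^{\Psi}$, the restriction in question is
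$\mathscr{R}_{\mu^{\Psi}}$. The two correspondences thus coincide.

The point--norm continuity of $(\mathscr{R}_{\mu_t^{\Psi}})_{t\ge0}$ on
$\Cz(\G^{\Psi})$, which is part of \cite[Theorem~4.15]{SkV}, also follows
from \eqref{eq:conv}. Indeed, as $t\to0^{+}$ the contractions
$\widehat{\mu_t}$ tend to $1$ weakly, hence strongly, and so
$\|\widehat{\mu_t}\omega-\omega\|\to0$ for all $\omega\in N_{*}$.

\subsection{Symmetry}\label{subsec:sym}

We return to measurable $\Psi$. Write $\Sant=\Rant\circ\tau_{-i/2}$ and
$\Sant'=\Rant'\circ\tau'_{-i/2}$ for the polar decompositions of the
antipodes of $\hat{\G}$ and $\hat{\G}_{\Psi}$. Both antipodes are
$\sigma$-weakly closed operators on $N$, and each unitary antipode is an
involution commuting with the respective scaling group. We use two standard
facts, valid for every $\G$.
\begin{itemize}
\item For each state $\mu$ of $\CzU(\G)$ we have
\begin{equation}\label{eq:antipode}
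\Sant(\hat{\mu})=\hat{\mu}^{*},\qquad
\Rant(\hat{\mu})=\widehat{\mu\circ\Rant^{\mathrm{u}}},\qquad
\tau_t(\hat{\mu})=\widehat{\mu\circ\tau^{\mathrm{u}}_{-t}},
\end{equation}
where $\tau^{\mathrm{u}}$ is the scaling group of $\CzU(\G)$. See
\cite[Theorem~1.6]{Wor} for the first formula and \cite{Kus} for the others.
\item An embedding that intertwines co-multiplications also intertwines
unitary antipodes and scaling groups \cite[Proposition~5.45]{KV1}. In
particular, $\Rant$ and $\tau_t$ map $D$ onto itself.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P\subseteq N$ be the set of Fourier transforms of invariant states,
which by Section~\ref{sec:main} is the same for $\G$ and $\G^{\Psi}$. By
the facts above, $P$ is stable under $\Rant$ and $\tau_t$, and
$\Sant'=\Sant$ on $P$. In view of \eqref{eq:antipode}, it is enough to show
that $\Rant'=\Rant$ on $P$.

For $a\in P$, $n\ge1$ and $z\in\CC$ put
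\[
a_n(z):=\sqrt{n/\pi}\int_{\R}e^{-n(t-z)^{2}}\tau_t(a)\,\mathrm{d}t.
\]
The function $a_n$ is entire and bounded on horizontal strips,
$\tau_w(a_n(z))=a_n(z+w)$ for $w\in\CC$, and $a_n(0)\to a$ $\sigma$-weakly.
The set $E$ of all the elements $a_n(z)$ is stable under $\Rant$ and
$\tau_w$, hence under $\Sant$. Since both antipodes are closed and send
$\tau_t(a)$ to $\tau_t(a)^{*}$, they agree on $E$. So do their squares:
$\tau'_{-i}=\tau_{-i}$ on $E$.

Let $\omega\in N_{*}$ be such that $t\mapsto\omega\circ\tau'_t$ has an
entire extension $z\mapsto\omega_z$; these functionals are dense in
$N_{*}$. The entire function $f(z):=\omega_z(a_n(-z))$ is bounded on
horizontal strips, and
\[
f(z-i)=\omega_z\big(\tau'_{-i}(a_n(i-z))\big)=\omega_z(a_n(-z))=f(z).
\]
By Liouville's theorem $f$ is constant. Hence $\tau'_t(a_n(0))=a_n(t)$ for
real $t$, and then for complex $t$ by analytic continuation. In particular
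$\tau'_{-i/2}(a_n(i/2))=a_n(0)$, so that
\[
\Rant'(a_n(0))=\Sant'(a_n(i/2))=\Sant(a_n(i/2))=\Rant(a_n(0)).
\]
Letting $n\to\infty$ gives $\Rant'(a)=\Rant(a)$.
\end{proof}

\subsection{Arbitrary cocycles}

We now replace $\Gamma$ by any closed quantum subgroup $\HH$ of $\G$ in the
sense of Vaes. Thus $D:=L^{\infty}(\hat{\HH})$ is a von Neumann subalgebra
of $N$ whose co-multiplication is $\hD|_{D}$. Let $\Omega\in D\vot D$ be a
$2$-cocycle. Following Lemma~\ref{lem:inv}, call a state of $\CzU(\G)$ or
of $\CzU(\G^{\Omega})$ \emph{invariant} if its Fourier transform commutes
with $D$. The choice $\HH=\G$ allows every $2$-cocycle on $\hat{\G}$, and
the invariant states are then the central ones.

The construction of the state $\phi$ in Lemma~\ref{lem:proj} relied on
$\Gamma$ being classical. In its place we use a theorem of Daws
\cite[Section~5]{Daw}: for any locally compact quantum group $\G$, every
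normal unital completely positive map $T$ on $L^{\infty}(\G)$ with
$(T\ot\id)\circ\Delta_{\G}=\Delta_{\G}\circ T$ equals $\mathscr{R}_{\nu}$
for some state $\nu$ of $\CzU(\G)$.

\begin{thm}
Equality of Fourier transforms defines a bijection between the invariant
states of $\CzU(\G)$ and those of $\CzU(\G^{\Omega})$. It preserves symmetry
and induces a bijection between the $w^{*}$-continuous convolution
semigroups of invariant states.
\end{thm}

\begin{proof}
Let $\K$ be the standard Hilbert space of $D$, and let
$w,w_{\Omega}\in D\vot B(\K)$ be the left regular representations of
$\hat{\HH}$ and $\hat{\HH}_{\Omega}$. As in \cite{VV,DeC}, form the
projective regular representations $Y:=w\Omega^{*}$ and
$X:=w_{\Omega}\Omega$. By \eqref{eq:qcocycle},
\[
Y_{13}Y_{23}=w_{13}w_{23}(\id\ot\hD)(\Omega^{*})\Omega_{23}^{*}
=(\hD\ot\id)(Y)\Omega_{12}^{*}.
\]
The same computation for the cocycle $\Omega^{*}$ on $\hat{\HH}_{\Omega}$
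gives $X_{13}X_{23}=(\hD_{\Omega}\ot\id)(X)\Omega_{12}$. So \eqref{eq:XY}
holds with $\Omega$ in place of $\Psi$.

Given an invariant state $\mu$ of $\CzU(\G)$, define $Z$, $\tilde{U}$ and
the isometry $v$ as in Section~\ref{sec:main}. Formulas \eqref{eq:rep} and
\eqref{eq:compress} remain valid. Hence $\tilde{U}$ is a representation of
$\hat{\G}_{\Omega}$, and so is $Z$ (take $U=1$). Let $\hat{W}_{\Omega}$ be
the left regular representation of $\hat{\G}_{\Omega}$. Every
representation $Q$ of $\hat{\G}_{\Omega}$ satisfies
\begin{equation}\label{eq:absorb}
Q_{23}(\hat{W}_{\Omega})_{12}Q_{23}^{*}=(\hat{W}_{\Omega})_{12}Q_{13}.
\end{equation}
Fix a normal state $\theta$ of $B(\K\ot\K)$ and consider the normal unital
completely positive map
\[
T(x):=(\id\ot\theta)\big(Z^{*}(1\ot v^{*})\tilde{U}(x\ot1)\tilde{U}^{*}
(1\ot v)Z\big)\qquad(x\in L^{\infty}(\G^{\Omega})).
\]
Using \eqref{eq:absorb} for $\tilde{U}$, then \eqref{eq:compress}, and
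finally \eqref{eq:absorb} for $Z$, we obtain
\[
(\id\ot T)(\hat{W}_{\Omega})
=(\id\ot\id\ot\theta)\big(Z_{23}^{*}(\hat{W}_{\Omega})_{12}Z_{13}Z_{23}\big)
(\hat{\mu}\ot1)=\hat{W}_{\Omega}(\hat{\mu}\ot1).
\]
Thus $T$ maps $L^{\infty}(\G^{\Omega})$ into itself. It satisfies the
commutation relation in Daws's theorem, because
$(\id\ot\Delta_{\G^{\Omega}})(\hat{W}_{\Omega})
=(\hat{W}_{\Omega})_{13}(\hat{W}_{\Omega})_{12}$. So $T=\mathscr{R}_{\nu}$
for a state $\nu$ of $\CzU(\G^{\Omega})$, and $\hat{\nu}=\hat{\mu}$ by
\eqref{eq:conv}.

Twisting back by $\Omega^{*}$ gives the inverse map, and
Lemma~\ref{lem:fourier} gives the assertion about semigroups. The proof of
Theorem~\ref{thm:B} did not use commutativity of $D$, and applies unchanged.
\end{proof}

\end{document}
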